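\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{informal}{Informal Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}\ }

\title{The Limits of Deterministic and Universally Strategyproof\\ Multi-Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the placement of $k$ facilities on the line for $n$ strategic agents, without transfers and with the social cost as objective. Constant approximation ratios are known for two and for three facilities. The mechanisms that attain them are randomized, and they are truthful only for agents who minimize \emph{expected} distance. We show that both features are needed.

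Our main result is that for every $k\ge3$ and $n\ge k+3$, no deterministic strategyproof mechanism has a finite approximation ratio, not even one that depends on $n$. Fotakis and Tzamos (2014) proved this for anonymous mechanisms and left the general case open. Our second result concerns randomized mechanisms that are truthful under every attitude to risk, a class that contains all universally strategyproof mechanisms. Already for two facilities, every such mechanism has ratio $\Omega(n/\log n)$. This is tight up to the logarithm, and it contrasts with the ratio below $4$ that is achievable in expectation.
\end{abstract}

\section{Introduction}

In the $k$-facility game, $n$ agents announce points on the real line, and a mechanism responds by opening at most $k$ facilities. Every agent travels from her true location to the closest one. The mechanism should keep the total distance travelled within a factor $\rho$ of the optimum, and it should be \emph{strategyproof}: lying must never help. Since Procaccia and Tennenholtz~\cite{PT}, this game has been the central test of what mechanisms without money can achieve.

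One facility is easy, because the median is both strategyproof and optimal~\cite{Moulin}. For two facilities, the Two-Extremes mechanism, which opens the smallest and the largest report, has ratio $n-2$~\cite{PT}, and no deterministic mechanism does better~\cite{LSWZ,FT14}. With randomization, the Proportional mechanism of Lu, Sun, Wang and Zhu~\cite{LSWZ} has ratio $4$. Ma and Peng~\cite{MP} recently obtained $11/3$ by mixing it with their Global Pair mechanism, and proved a lower bound of $(1+\sqrt2)/2$. Jia~\cite{Jia} obtained about $3.519$ on the line. For three facilities, Aziz, Mackenzie and Suzuki~\cite{AMS} and Jia~\cite{Jia} gave randomized mechanisms with ratios $8$ and $6$. For every $k$, the randomized Equal Cost mechanism has ratio at most $n$~\cite{FT16}.

These randomized mechanisms are strategyproof in expectation: a lie may help in some outcomes, provided it does not help on average. This raises two questions.

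The first is whether randomization is needed at all for a bounded ratio when $k\ge3$. Fotakis and Tzamos~\cite{FT14} proved that it is needed if the mechanism is \emph{anonymous}, and left the general case open. Recent accounts still state the result with this hypothesis~\cite{AMS,Jia}. The hypothesis cannot be dismissed as a technicality. A deterministic mechanism cannot be symmetrized, and for two facilities there are mechanisms of bounded ratio that single out one agent as a dictator~\cite{LSWZ,FT14}.

The second question is whether the constant ratios survive when agents are not risk neutral. For one facility they do, since the median is deterministic. For two facilities, we know of no earlier lower bound for such agents beyond the constant that holds in expectation.

\subsection{Our contribution and techniques}

We answer both questions.

\begin{informal}[Theorem~\ref{thm:main}]
For $k\ge3$ and $n\ge k+3$, no deterministic strategyproof mechanism on the line has a finite approximation ratio.
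\end{informal}

Together with the results above, this determines the best deterministic ratio for every $k$ once $n\ge k+3$. It is $1$ for one facility, $n-2$ for two, and infinite for more.

The proof for $k=3$ looks at two groups of agents that lie very close to each other and far to the left of everyone else. They must share one facility, and we ask which group receives it. We obtain two incompatible answers.

On the one hand, a member of the left group can report a remote location. This uses up one facility and leaves a two-facility mechanism for the other agents. Using the characterization of such mechanisms in~\cite{FT14}, we choose the two groups so that this deviation always yields a facility exactly at the left group. So the left group must receive the facility under truthful reporting too, \emph{whichever} of the two groups is on the left.

On the other hand, the right group can win a facility of its own by moving far enough to the right. Consider the first point $h$ at which it can obtain one. We show that the other group can then obtain a facility at $h$ as well, and can do so while standing on the right. This contradicts the first answer.

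Our second result concerns mechanisms under which the truth minimizes the expectation of \emph{every} nondecreasing function of distance. We call them SD-strategyproof, for stochastic dominance. Every lottery over deterministic strategyproof mechanisms is of this kind.

\begin{informal}[Theorem~\ref{thm:sd}]
For every $k\ge2$, every SD-strategyproof mechanism, and hence every universally strategyproof mechanism, has approximation ratio $\Omega((n-k)/\log n)$.
\end{informal}

For two facilities, then, randomization improves on Two-Extremes by at most a logarithmic factor unless it relies on the agents' attitude to risk. No modification of the Proportional or Global Pair mechanism that keeps a constant ratio can remove this reliance.

\begin{center}
\begin{tabular}{lcc}
\toprule
Incentive requirement & $k=2$ & $k=3$\\
\midrule
deterministic & $n-2$ \ \cite{PT,FT14} & $\boldsymbol{\infty}$ \ (Theorem~\ref{thm:main})\\
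universal or SD & $\boldsymbol{\Omega(n/\log n)}$, at most $n-2$ & $\boldsymbol{\Omega(n/\log n)}$ \ (Theorem~\ref{thm:sd})\\
in expectation & between $1.207$ and $3.519$ \ \cite{MP,Jia} & at most $6$ \ \cite{Jia}\\
\bottomrule
\end{tabular}
\end{center}

Several of our tools come from earlier work. Deviations by co-located groups, and the analysis of image sets and their holes, are the basic devices of~\cite{LSWZ,FT14}. Profiles with two large groups and one further agent appear in the deterministic lower bound of~\cite{LSWZ}. Sending one member of a group to a remote point is the deviation behind the lower bound of Ma and Peng~\cite{MP}. Stochastic dominance as an incentive requirement goes back to Gibbard~\cite{Gibbard}.

\section{Preliminaries}

The agents are $N=\{1,\dots,n\}$, and a \emph{profile} is a vector $\x\in\R^n$. An \emph{outcome} is a nonempty set $F\subset\R$ of at most $k$ facilities. An agent located at $y$ has cost $d(y,F)=\min_{\ell\in F}|y-\ell|$. We write
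\[
\SC(\x,F)=\sum_{i\in N}d(x_i,F),\qquad \OPT_k(\x)=\min_{|F|\le k}\SC(\x,F).
\]
A \emph{mechanism} $f$ maps each profile to an outcome, possibly at random. The number $n$ is fixed, and $f$ may use the agents' names. It has \emph{ratio} $\rho\ge1$ if $\mathbb{E}[\SC(\x,f(\x))]\le\rho\cdot\OPT_k(\x)$ for all $\x$.

\begin{definition}[Strategyproofness]
A mechanism $f$ is \emph{SD-strategyproof} if for all $\x\in\R^n$, $i\in N$, $y\in\R$ and $r\ge0$,
\[
\Pr[d(x_i,f(\x))\le r]\ \ge\ \Pr[d(x_i,f(y,\x_{-i}))\le r].
\]
For a deterministic mechanism this says $d(x_i,f(\x))\le d(x_i,f(y,\x_{-i}))$, and we simply call it \emph{strategyproof}. A mechanism is \emph{universally strategyproof} if it is a lottery, independent of the reports, over deterministic strategyproof mechanisms.
\end{definition}

A universally strategyproof mechanism is SD-strategyproof, and an SD-strategyproof mechanism is strategyproof in expectation.

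A \emph{block} is a nonempty set of agents placed at a common location. Other agents may be at that location too. The next two lemmas are standard~\cite{LSWZ,FT14}.

\begin{lemma}\label{lem:block}
Let $f$ be SD-strategyproof. If a block located at $y$ jointly reports $y'$, the probability of a facility within distance $r$ of $y$ does not increase. In particular, for deterministic $f$, the cost at $y$ does not decrease.
\end{lemma}

\begin{proof}
Change the reports from $y$ to $y'$ one at a time. Each change is a misreport by an agent located at $y$.
\end{proof}

Let $f$ be deterministic. Fix the locations of all agents outside a block, and write $f(y)$ for the outcome when the block reports $y$. The \emph{image set} of the block is $I=\bigcup_{y\in\R}f(y)$.

\begin{lemma}\label{lem:image}
If $f$ is deterministic and strategyproof, then $d(y,f(y))=d(y,I)$ for all $y$. Consequently:
\begin{enumerate}
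\item[(a)] $I$ is closed, and $y\in I$ if and only if $y\in f(y)$;
\item[(b)] if $c$ is the unique point of $I$ nearest to $y$, then $c\in f(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(y,f(y))\ge d(y,I)$ because $f(y)\subseteq I$. Lemma~\ref{lem:block} gives the reverse inequality. Both consequences follow because $f(y)$ is finite.
\end{proof}

A deterministic mechanism with ratio $\rho$ gives every agent cost at most $\rho\cdot\OPT_k$. In particular, it opens a facility at every occupied location when there are at most $k$ of them. We use these two facts freely.

An agent $j$ is a \emph{dictator} of $f$ if $x_j\in f(\x)$ for all $\x$. The only external result we need is the following characterization.

\begin{theorem}[Fotakis and Tzamos~\cite{FT14}]\label{thm:ft}
Let $g$ be a deterministic strategyproof two-facility mechanism on the line for at least five agents, with a finite ratio. Then either $g(\x)=\{\min_i x_i,\max_i x_i\}$ for all $\x$, or $g$ has a unique dictator.
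\end{theorem}

\section{No Deterministic Mechanism for Three or More Facilities}

This section proves our main theorem.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $n\ge k+3$. No deterministic strategyproof $k$-facility mechanism for $n$ agents on the line has a finite ratio.
\end{theorem}

Section~\ref{sec:remove} shows how one agent can remove a facility from the game. Section~\ref{sec:dictator} determines where a dictatorial two-facility mechanism puts its other facility. Section~\ref{sec:proof} combines the two. Throughout, $\rho$ is a finite ratio and
\[
L=\rho n .
\]

\subsection{Removing a facility}\label{sec:remove}

We need to take limits of outcomes consistently over all profiles. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. Let $(F_T)$ be a sequence of outcomes such that $d(0,F_T)$ is bounded. List each $F_T$ as a nondecreasing $k$-tuple, repeating points if necessary. Take the $\mathcal U$-limit of each entry in $[-\infty,\infty]$, and discard the infinite limits. The result, denoted $\lim F_T$, is an outcome, and
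\begin{equation}\label{eq:limit}
d(y,\lim F_T)=\lim\nolimits_{\mathcal U}\,d(y,F_T)\qquad\text{for all }y\in\R .
\end{equation}

\begin{lemma}\label{lem:remove}
Let $f$ be a deterministic strategyproof $k$-facility mechanism with ratio $\rho$, where $k,n\ge2$. For every agent $m$ there is a deterministic strategyproof $(k-1)$-facility mechanism $g_m$ for $N\setminus\{m\}$, with ratio $\rho$, such that
\begin{equation}\label{eq:remove}
d(x_m,f(\x))\le d(x_m,g_m(\x_{-m}))\qquad\text{for all }\x .
\end{equation}
\end{lemma}

\begin{proof}
Let $F_T=f(T,\x_{-m})$ be the outcome when $m$ reports $T$, and let $C=\OPT_{k-1}(\x_{-m})$. Since $\OPT_k(T,\x_{-m})\le C$, the social cost of $F_T$ is at most $\rho C$. Hence $d(0,F_T)$ is bounded, and the largest point of $F_T$ tends to $+\infty$. So $g_m(\x_{-m})=\lim F_T$ has at most $k-1$ points.

By \eqref{eq:limit}, the cost bound $\rho C$ and the incentive inequalities of the agents other than $m$ pass to the limit. Finally, $d(x_m,f(\x))\le d(x_m,F_T)$ for every $T$ by strategyproofness, which gives \eqref{eq:remove}.
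\end{proof}

\subsection{Where a dictatorial mechanism puts its other facility}\label{sec:dictator}

In this subsection, $g$ is a deterministic strategyproof two-facility mechanism for at most $n$ agents. It has ratio $\rho$ and a dictator. The dictator belongs to a block $U$ located at $0$, so every outcome consists of $0$ and at most one other point. We show that of two nearby blocks on the left, the outer one receives that point. We begin with profiles that have three locations.

\begin{lemma}\label{lem:three}
Partition the agents into blocks $O$, $B$ and $U$. Let $g(s,t)$ be the outcome when $O$ is at $s$, $B$ is at $t$, and $U$ is at $0$. If $s<t<s/2<0$, then $g(s,t)=\{s,0\}$.
\end{lemma}

\begin{proof}
For $s<0$, let $J(s)$ be the image set of $B$ when $O$ is at $s$. It contains $0$. It also contains $s$, because $g(s,s)=\{s,0\}$.

\xhdr{Step 1: the shape of $J(s)$.}
Let $s/(L+1)<t<0$. If $t\in J(s)$, then $g(s,t)=\{t,0\}$, and an agent of $O$ has cost $|s|-|t|>L|t|$. This is impossible, since the optimum is at most $n|t|$. Hence
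\[
h(s)=\max\bigl(J(s)\cap(-\infty,0)\bigr)
\]
exists and satisfies $s\le h(s)\le s/(L+1)$.

We claim that $[s,h(s)]\subseteq J(s)$. Otherwise there are points $s\le c<c'\le h(s)$ of $J(s)$ with no point of $J(s)$ between them. Take $t\in((c+c')/2,\,c')$. By Lemma~\ref{lem:image}(b), $g(s,t)=\{c',0\}$, so $O$ has cost $c'-s$. By reporting $t$, the block $O$ obtains a facility at $t$ and the smaller cost $t-s$. This contradicts Lemma~\ref{lem:block}.

Call $s<0$ \emph{good} if $h(s)=s$. If $s$ is good and $s<t<s/2$, then $s$ is the unique point of $J(s)$ nearest to $t$, so $g(s,t)=\{s,0\}$. It therefore suffices to show that every $s<0$ is good.

\xhdr{Step 2: there are good points arbitrarily far to the left.}
Fix $s<0$ and put $h=h(s)$. For $t\in(h,h/2)$, the unique point of $J(s)$ nearest to $t$ is $h$, so $h\in g(s,t)$. Thus $h$ lies in the image set of $O$ when $B$ is at $t$. Lemma~\ref{lem:image}(a) gives $g(h,t)=\{h,0\}$, and hence $t\notin J(h)$.

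This holds for all $t\in(h,h/2)$. By Step 1, $J(h)$ contains the interval from $h$ to $h(h)$, so $h$ is good. Since $h(s)\le s/(L+1)$, these good points tend to $-\infty$ with $s$.

\xhdr{Step 3: goodness spreads to the right.}
Let $s_0$ be good, and suppose that some $s\in(s_0,s_0/2)$ is not. Choose $t$ with $s<t<\min\{h(s),s_0/2\}$. Then $g(s,t)=\{t,0\}$ by Step 1, and $g(s_0,t)=\{s_0,0\}$ because $s_0$ is good. So the image set of $O$ when $B$ is at $t$ contains $s_0$ but not $s$. Let $c\in[s_0,s)$ be its largest point below $s$, and put $y=c+(s-c)/3$. Lemma~\ref{lem:image}(b) gives $g(y,t)=\{c,0\}$.

At the profile $(y,t)$, the block $B$ has cost $t-c$, because $t-c\le t-s_0<|t|$. By reporting $y$ it obtains a facility at $y$ and the smaller cost $t-y$, a contradiction.

Thus all of $[s_0,s_0/2)$ is good, and by iteration so is $[s_0,0)$. Step 2 now shows that every negative point is good.
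\end{proof}

Next we add a block on the right of the dictator. The optimum is then positive even when the left blocks coincide, so the ratio alone no longer forces a facility at their exact location. Strategyproofness does.

\begin{lemma}\label{lem:four}
Partition the agents into blocks $O$, $B$, $U$ and $V$, located at $s$, $t$, $0$ and $1$ respectively. If $s<t\le-6L$ and $t-s\le1$, then $g$ opens a facility at $s$.
\end{lemma}

\begin{proof}
We first show that if $O$ and $B$ are both at a point $y\le-6L$, then $y$ is opened. Let $I$ be the image set of the block $O\cup B$, and suppose that $y\notin I$. When this block reports $y+L$, the optimum is at most $n$, so some facility lies in $[y,y+2L]$. Hence $c=\min(I\cap(y,\infty))$ exists and satisfies $y<c\le y+2L\le-4L$.

Put $\eta=(c-y)/3$ and $y'=c-\eta$. By Lemma~\ref{lem:image}(b), the point $c$ is opened when $O\cup B$ is at $y'$ and $V$ is at $1$. Now suppose that $V$ is truly located at $c$. Since $0<\eta<|c|$, we have $y'<c<y'/2$. Lemma~\ref{lem:three}, with outer block $O\cup B$ and inner block $V$, shows that $V$ has cost $\eta>0$ when it tells the truth. By reporting $1$ it has cost $0$, a contradiction. So $y$ is opened.

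Now let $\{\ell,0\}$ be the outcome at the profile in the statement. Note that $t-s<|t|$ and $t<s/2$. By what we just proved, $O$ can obtain a facility at $t$ by reporting $t$, and $B$ can obtain one at $s$ by reporting $s$. Hence
\[
|\ell-s|\le t-s\qquad\text{and}\qquad|\ell-t|\le t-s,
\]
that is, $\ell\in[s,t]$.

Finally, suppose that $V$ is truly located at $t$. Lemma~\ref{lem:three}, with outer block $O$ and inner block $B\cup V$, shows that its truthful cost is $t-s$. Reporting $1$ cannot help it, so $|\ell-t|\ge t-s$. Therefore $\ell=s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Applying Lemma~\ref{lem:remove} $k-3$ times, we may assume that $k=3$ and $n\ge6$. Suppose that $f$ is deterministic and strategyproof with ratio $\rho$.

\xhdr{Choosing the blocks.}
For each agent $m$, the mechanism $g_m$ of Lemma~\ref{lem:remove} has two facilities and $n-1\ge5$ agents. By Theorem~\ref{thm:ft}, either it is Two-Extremes or it has a dictator $\pi(m)\ne m$. In the first case we leave $\pi(m)$ undefined.

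At most $n$ pairs of agents have the form $\{m,\pi(m)\}$, and $\binom n2>n$. So there are distinct agents $m_1,m_2$ with $\pi(m_1)\ne m_2$ and $\pi(m_2)\ne m_1$. We partition $N$ into blocks $P_1,P_2,U,V$ with
\[
m_1\in P_1,\qquad m_2\in P_2,\qquad |P_1|=|P_2|=2,\qquad |V|=1,\qquad |U|=n-5 .
\]
If $\pi(m_1)$ and $\pi(m_2)$ are defined and equal, we put this agent in $U$. Otherwise we put $\pi(m_i)$ in $P_i$ whenever it is defined. The remaining places are filled arbitrarily. In all cases,
\begin{equation}\label{eq:choice}
g_{m_i}\text{ is Two-Extremes, or its dictator lies in }P_i\cup U\qquad(i=1,2).
\end{equation}

From now on, $U$ is at $0$ and $V$ is at $1$. Write $f(p_1,p_2)$ for the outcome when $P_1$ is at $p_1$ and $P_2$ is at $p_2$. Let $\delta=1/(4L)$.

\begin{claim}\label{cl:outer}
Let $s<t\le-6L$ and $t-s\le\delta$. Each of the outcomes $f(s,t)$ and $f(t,s)$ consists of the point $s$, a point within $1/4$ of $0$, and a point within $1/4$ of $1$.
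\end{claim}

\begin{proof}
Let $P_i$ be the block at $s$, and call the profile $\x$. We check that $s\in g_{m_i}(\x_{-m_i})$ in each case of \eqref{eq:choice}.
\begin{itemize}
\item If $g_{m_i}$ is Two-Extremes, this holds because the other member of $P_i$ is still the leftmost agent.
\item If the dictator lies in $P_i$, it holds by definition.
\item If the dictator lies in $U$, it is Lemma~\ref{lem:four}, with $O=P_i\setminus\{m_i\}$ and $B=P_{3-i}$.
\end{itemize}
Agent $m_i$ is located at $s$, so \eqref{eq:remove} gives $s\in f(\x)$.

Moreover, $\OPT_3(\x)\le n\delta$, so every agent has cost at most $L\delta=1/4$. This determines the other two facilities as claimed.
\end{proof}

\xhdr{The contradiction.}
Place $P_1$ at $s=-11L$, and let $I$ be the image set of $P_2$. By Claim~\ref{cl:outer}, the block $P_2$ has cost exactly $\delta$ when it is at $s+\delta$. By Lemma~\ref{lem:image}, $I$ has no point in $(s,s+2\delta)$.

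When $P_2$ is at $s+2L$, the optimum is at most $1$, so some facility lies in $[s+L,s+3L]$. Hence
\[
h=\min\bigl(I\cap(s,\infty)\bigr)
\]
exists and satisfies $s+2\delta\le h\le s+3L=-8L$.

Put $y=h-\delta/2$. The unique point of $I$ nearest to $y$ is $h$, so $h\in f(s,y)$. This shows that $h$ belongs to the image set of $P_1$ when $P_2$ is at $y$. By Lemma~\ref{lem:image}(a),
\[
h\in f(h,y).
\]
But Claim~\ref{cl:outer} applies to the pair $y<h$. It says that the only facility of $f(h,y)$ to the left of $-1/4$ is $y$. This contradiction proves Theorem~\ref{thm:main}. \qed

\subsection{Consequences}

The social cost and the maximum cost differ by a factor of at most $n$, so Theorem~\ref{thm:main} holds for the maximum cost as well. It also extends to networks and to two kinds of lotteries. By a \emph{network} we mean a finite connected graph with at least one edge and positive edge lengths, under the shortest-path metric, in which agents and facilities may lie anywhere on the edges. Circles and trees are examples.

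\begin{corollary}\label{cor:more}
Let $k\ge3$, $n\ge k+3$ and $\rho<\infty$. None of the following exists:
\begin{enumerate}
\item[(a)] a deterministic strategyproof mechanism with ratio $\rho$ on a network;
\item[(b)] a universally strategyproof mechanism with ratio $\rho$ on the line whose lottery gives positive probability to some deterministic mechanism, as every finite or countable lottery does;
\item[(c)] a universally strategyproof mechanism on the line whose social cost is at most $\rho\cdot\OPT_k$ with probability one at each profile.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we build a mechanism that contradicts Theorem~\ref{thm:main}.

(a) Identify a small neighborhood of an interior point of an edge isometrically with an interval $(-r,r)$. Given $\x\in\R^n$ and a large $T$, run the mechanism on $\x/T$. Let $F_T$ consist of the facilities in $(-r,r)$, multiplied by $T$. Every agent is within $\rho\cdot\OPT_k(\x)/T$ of a facility. Hence, for each fixed $y$ and all large $T$, the facility nearest to $y/T$ lies in $(-r,r)$. By \eqref{eq:limit}, the map $\x\mapsto\lim F_T$ is strategyproof on the line and has ratio $\rho$.

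(b) A deterministic mechanism that is drawn with probability $p>0$ has ratio $\rho/p$.

(c) There are countably many rational profiles, so some deterministic strategyproof $f$ in the lottery satisfies the bound on all of them. Consider $\x\mapsto\lim f(\lfloor T\x\rfloor/T)$, where the rounding is coordinatewise. By \eqref{eq:limit} and the continuity of $\OPT_k$, this mechanism is strategyproof and has ratio $\rho$.
\end{proof}

\section{A Near-Linear Lower Bound for Randomized Mechanisms}

We now turn to arbitrary randomized mechanisms that are SD-strategyproof. The construction has two large blocks and one further agent, whom we call the \emph{scout}.

A mechanism with a small ratio rarely opens a facility near the scout when she stands close to a block, since doing so is costly for the block. SD-strategyproofness extends this bound to every report she might make. It follows that a block cannot be deterred from exaggerating its distance by a facility placed slightly off its location. So each block keeps a facility even when the scout is very far away, and then she is left unserved.

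\begin{theorem}\label{thm:sd}
Let $2\le k<n$. Every SD-strategyproof $k$-facility mechanism for $n$ agents on the line has ratio
\[
\rho\ \ge\ \frac{n-k}{200\log_2 n}.
\]
\end{theorem}

\begin{proof}
We first treat $k=2$. Let $w=\lfloor(n-k+1)/2\rfloor\ge(n-k)/2$. We may assume that $\rho\le w$. Divide the agents into a block $A$ of size $w$, a block $B$ of size $w$ or $w+1$, and the scout. The profile $(a,b,z)$, where $a<b$, places them at $a$, $b$ and $z$ respectively. Write $\Delta=b-a$.

\xhdr{Facilities are rarely slightly off a block.}
We claim that for every $z$,
\begin{equation}\label{eq:annulus}
\Pr\Bigl[\text{at }(a,b,z)\text{, some facility $\ell$ has }\tfrac{\Delta}{6}<|\ell-a|\le\tfrac{3\Delta}{4}\Bigr]\le\frac{8\rho}{w},
\end{equation}
and that the same holds with $|\ell-b|$ in place of $|\ell-a|$.

Let $y$ be one of the four points $a\pm\Delta/3$ and $a\pm\Delta/2$, and put $r=|y-a|/2$. The profile $(a,b,y)$ has optimum at most $2r$. A facility within $r$ of $y$ is at distance at least $r$ from both blocks. If there is such a facility, then either it serves one of the blocks, or the other facility serves both. In either case the social cost is at least $wr$. By Markov's inequality, this has probability at most $2\rho/w$.

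Now apply SD-strategyproofness to the scout, with true location $y$ and report $z$. At the profile $(a,b,z)$, a facility lies within $r$ of $y$ with probability at most $2\rho/w$. The four intervals $[y-r,y+r]$ cover the region in \eqref{eq:annulus}, so the claim follows. The argument for $b$ is symmetric.

\xhdr{Moving a block outwards gains little.}
Let $\alpha(a,b,z)$ be the probability of a facility within $\Delta/6$ of $a$. Define $\beta(a,b,z)$ in the same way for $b$.

Suppose that $A$ reports $a-\Delta/2$, so that the gap becomes $3\Delta/2$. With probability $\alpha(a-\Delta/2,b,z)$ there is a facility within $\Delta/4$ of this report, and hence within $3\Delta/4$ of $a$. By Lemma~\ref{lem:block}, truthful reporting gives a facility within $3\Delta/4$ of $a$ with at least the same probability. Combining this with \eqref{eq:annulus}, and arguing symmetrically for $B$, we obtain
\begin{equation}\label{eq:step}
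\alpha(a,b,z)\ge\alpha\bigl(a-\tfrac\Delta2,b,z\bigr)-\frac{8\rho}{w},
\qquad
\beta(a,b,z)\ge\beta\bigl(a,b+\tfrac\Delta2,z\bigr)-\frac{8\rho}{w}.
\end{equation}

\xhdr{Both blocks keep a facility.}
Put $Z=4\rho w+2$, $J=\lceil\log_{3/2}Z\rceil$ and $G=(3/2)^J\ge Z$. The profiles $(1-G,1,Z)$ and $(0,G,Z)$ have gap $G$ and optimum at most $G$. In either profile, leaving a block without a facility within $G/6$ costs at least $wG/6$. So each such event has probability at most $6\rho/w$. Applying \eqref{eq:step} $J$ times gives
\begin{equation}\label{eq:keep}
\min\{\alpha(0,1,Z),\ \beta(0,1,Z)\}\ \ge\ 1-\frac{(8J+6)\rho}{w}.
\end{equation}

\xhdr{The scout must be served.}
The profile $(0,1,Z)$ has optimum at most $w$. If there is a facility within $1/6$ of each block, the scout has cost at least $Z-7/6>4\rho w$. This has probability at most $1/4$, so
\[
\alpha(0,1,Z)+\beta(0,1,Z)\le\tfrac54 .
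\]
Together with \eqref{eq:keep}, this yields $(8J+6)\rho\ge3w/8$.

Since $\rho\le w$ and $n\ge2w+1$, we have $Z\le n^2$. Hence $J\le3.42\log_2n+1$, and $8J+6\le37\log_2n$ because $n\ge3$. Therefore
\[
\rho\ \ge\ \frac{w}{100\log_2n}\ \ge\ \frac{n-k}{200\log_2n}.
\]

\xhdr{More facilities.}
For $k>2$, use $n-k+2$ agents as above, and place the other $k-2$ agents at $T,2T,\dots,(k-2)T$. The argument uses finitely many configurations $(a,b,z)$, none of which depends on $T$. Our upper bounds on the optimum remain valid, because each added agent can be given a facility of her own.

By Markov's inequality, with probability $1-O(1/T)$ every added agent has a facility within $T/4$. On this event, at most two facilities lie within $T/2$ of the origin. For large $T$, our lower bounds on the social cost then hold as before. So each probability bound above changes by $O(1/T)$, and letting $T\to\infty$ gives the same conclusion.
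\end{proof}

Two-Extremes is deterministic and strategyproof, and it has ratio $n-2$~\cite{PT}. For two facilities, the best ratio of an SD-strategyproof mechanism, and that of a universally strategyproof one, therefore lie between $\Omega(n/\log n)$ and $n-2$.

\section{Conclusion}

With three or more facilities, a bounded ratio requires randomization, even for mechanisms that may use the agents' names. With two or more, a constant ratio also requires an assumption about how agents evaluate lotteries.

We have not narrowed the gap for two facilities under strategyproofness in expectation, and three further questions remain. First, Theorem~\ref{thm:main} does not cover $n=k+1$ or $n=k+2$, where the impossibility is known only for anonymous mechanisms. Second, we do not know whether the logarithm in Theorem~\ref{thm:sd} can be removed. Third, for $k\ge3$, Corollary~\ref{cor:more} leaves open whether a lottery without atoms over deterministic strategyproof mechanisms can have a finite expected ratio.

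\end{document}
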